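# A short probabilistic proof of the maximum-load lower bound for linear hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Conway, Komlós, Kuszmaul and Westover proved that some set of $n$ keys, in a universe of size $n^{1+o(1)}$, has maximum load $\exp(\Omega(\log n/\log\log n))$ under every hash function $((sx+t)\bmod p)\bmod n$. Zamir independently proved the bound in expectation. Both proofs pass through an auxiliary problem and use a quadratic-residue construction of Green and Ruzsa. We give a direct proof consisting of one pigeonhole argument and one expectation. In place of quadratic residues, it uses the fact that $q\ge 2$ random balls leave a given one of $q$ bins empty with probability at least $1/4$.

## 1. Introduction

Write $[N]=\{0,\dots,N-1\}$. Logarithms are natural. The linear hash functions of Carter and Wegman [2] are

$$
h(x)=\bigl((sx+t)\bmod p\bigr)\bmod n. \tag{1}
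$$

The *maximum load* of $h$ on a set $X$ is the largest number of elements of $X$ with the same hash value. We reprove the main theorem of [1].

**Theorem 1** (Bakshi, Conway, Komlós, Kuszmaul, Westover). *For every sufficiently large $n$, there are $u=n^{1+o(1)}$ and an $n$-element set $X\subseteq[u]$ such that, for every prime $p>u$ and all $s,t\in[p]$, the function (1) has maximum load $\exp(\Omega(\log n/\log\log n))$ on $X$.*

In particular, the bound holds in expectation over a random seed $(s,t)$.

### Previous work

Knudsen [7] proved that the expected maximum load is $O((n\log n)^{1/3})$. Before 2026, the best lower bound was $\Omega(\log n/\log\log n)$. For the real analogue $x\mapsto\lfloor n\{\alpha x\}\rfloor$, Konyagin, Ruzsa and Schlag [8] had proved the lower bound $\exp(\Omega(\log n/(\log\log n)^2))$.

I know of two proofs of the bound in Theorem 1. Both use the set of Green and Ruzsa [5, §5]. This is a union of arithmetic progressions, in which the progression with difference $d$ starts at $d^2$ modulo a product $Q$ of small primes.

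- **Bakshi et al. [1]** remove the shift $t$, reduce modular hashing to real hashing, and reduce real hashing to the arithmetic Kakeya problem. They then bound the size of the Green–Ruzsa set. Finally, they match $Q$ to the required range of differences by a minimality argument and the prime number theorem.
- **Zamir [9]** reduces hashing to a density version of the arithmetic Kakeya problem, amplifies the set of differences by counting coprime pairs, and tunes the Green–Ruzsa set in a similar way. His bound is stated in expectation, with the constant $\frac{\log 2}{3}-o(1)$ in the exponent.

### What is new

The contribution is a simpler proof. It gives the following finite statement, in which $p$ need not be prime.

**Theorem 2.** *Let $n,m,k$ be positive integers such that the product of the first $m$ primes is at most $n$, and $k\le 1.1^m$. Then there is an $n$-element set $X\subseteq[nk^2]$ on which every function (1), for all integers $p\ge1$, $s$ and $t$, has maximum load at least $k/2$.*

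The proof removes three parts of the earlier arguments.

1. **The auxiliary problems.** A pigeonhole argument on (1) itself treats every modulus, multiplier and shift. It needs no real hashing, modular inverses or amplification.
2. **The quadratic-residue construction.** Starting points chosen at random modulo each small prime are enough. Linearity of expectation replaces the counting of quadratic images and their integer lifts.
3. **The tuning of the modulus.** Both earlier proofs take $Q$ just above the largest difference, so they must bound $Q$ from both sides. We let the differences exceed $Q$ and require only $Q\le n$.

Several ideas are retained from earlier work. Using progressions with every small difference as keys is due to [1] and [9]. Step 1 below combines Dirichlet's pigeonhole argument, used for real hashing in [1], with the observation in [9] that a short progression wraps around $p$ at most once. Multiplying savings from many primes by the Chinese remainder theorem is the idea of [5]. Randomly placed lines are a known source of Kakeya sets in other settings; see Caruso [3].

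The only outside results we use are the Chinese remainder theorem and Chebyshev's bound that the $m$-th prime is $O(m\log m)$ [6, Theorem 9].

## 2. The proof

### Proof of Theorem 2

**Step 1.** *For each function $h$ of the form (1), there is $d\in\{1,\dots,nk\}$ such that $h$ takes at most two values on every $k$-term progression with difference $d$.*

For $0\le i\le nk$, let $y_i=si\bmod p$. The pair $(y_i\bmod n,\ \lfloor ky_i/p\rfloor)$ has at most $nk$ possible values, so it is the same for two indices $i<i'$. Put $d=i'-i$ and $e=y_{i'}-y_i$. Then

$$
sd\equiv e \pmod p,\qquad n\mid e,\qquad |e|<p/k.
$$

Given any integer $a$, put $z_j=sa+t+je$ for $j\in[k]$. Then

$$
h(a+jd)=\bigl(z_j-p\lfloor z_j/p\rfloor\bigr)\bmod n .
$$

The $z_j$ are all congruent modulo $n$. Any two of them differ by less than $p$, so $\lfloor z_j/p\rfloor$ takes at most two values. Hence so does $h(a+jd)$.

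**Step 2.** *Some set $Y\subseteq[nk^2]$ of size at most $n$ contains a $k$-term progression with each difference $d\in\{1,\dots,nk\}$.*

Let $q$ range over the first $m$ primes, and let $Q\le n$ be their product. Choose independent, uniformly random functions $f_q:\mathbb Z_q\to\mathbb Z_q$. By the Chinese remainder theorem, for each $d$ there is $a_d\in[Q]$ with $a_d\equiv f_q(d\bmod q)\pmod q$ for all $q$. Let

$$
Y=\{a_d+jd:\ 1\le d\le nk,\ j\in[k]\}.
$$

Its elements are less than $n+(k-1)nk\le nk^2$.

Fix $x\in[nk^2]$ and $j\in[k]$. If $x=a_d+jd$ for some $d$, then for every $q$ the equation

$$
f_q(r)=x-jr
$$

has a solution $r\in\mathbb Z_q$. Each of the $q$ values of $r$ is a solution independently with probability $1/q$. So a solution exists with probability $1-(1-1/q)^q\le 3/4$. These events are independent for different primes. Summing over $x$ and $j$ gives

$$
\mathbb E|Y|\le nk^2\cdot k\cdot(3/4)^m\le n,
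$$

because $1.1^3<4/3$. Some choice of the functions therefore gives $|Y|\le n$.

**Conclusion.** Extend $Y$ to an $n$-element set $X\subseteq[nk^2]$. Given $h$, take $d$ from Step 1. The set $X$ contains a $k$-term progression with difference $d$, and $h$ sends at least half of its terms to one bin. ∎

### Proof of Theorem 1

Let $m=\lfloor \log n/(2\log\log n)\rfloor$. For large $n$, Chebyshev's bound shows that the first $m$ primes are at most $(\log n)^2$. Their product is thus at most $(\log n)^{2m}\le n$. Apply Theorem 2 with

$$
k=\lfloor1.1^m\rfloor=\exp\bigl(\Theta(\log n/\log\log n)\bigr),\qquad u=nk^2=n^{1+o(1)}. \qquad ∎
$$

## 3. Complements

The proof of Theorem 1 is complete. This section shows that the same argument gives the other hashing lower bounds of [1] and [9], and also covers smaller universes.

### Real hashing and multiply-shift

The set $X$ of Theorem 2 also has maximum load at least $k/2$ under $x\mapsto\lfloor n\{\alpha x\}\rfloor$, for every real $\alpha$.

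Indeed, two of the $nk+1$ fractional parts $\{\alpha i\}$, $0\le i\le nk$, differ by less than $1/(nk)$. So for some $1\le d\le nk$, the number $\alpha d$ is at distance less than $1/(nk)$ from an integer. Multiplication by $\alpha$ maps a $k$-term progression with difference $d$ into an arc of $\mathbb R/\mathbb Z$ shorter than $1/n$. Such an arc meets at most two bins.

Taking $n=2^\ell$ and $\alpha=s/2^w$ gives the bound for multiply-shift hashing [4], for every multiplier $s$, whenever $2^w\ge nk^2$.

### Other numbers of bins

Suppose there are $b\le Cn$ bins, where $1\le C\le k$. Put $k'=\lfloor k/C\rfloor$ and run Step 1 with $(b,k')$ in place of $(n,k)$. This gives a difference $d\le bk'\le nk$. The same set $X$ therefore has maximum load at least $k'/2$.

### Smaller universes

Let $u\ge n$ be arbitrary, and take $m$ as in the proof of Theorem 1. Theorem 2 gives $n$ keys in $[u]$ whose maximum load under every seed is at least

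$$
\tfrac12\min\left\{\bigl\lfloor\sqrt{u/n}\bigr\rfloor,\ \lfloor 1.1^m\rfloor\right\}.
$$

Conversely, for $p>u$ the seed $(s,t)=(1,0)$ has maximum load at most $\lceil u/n\rceil$ on every subset of $[u]$. Thus some key set forces load $(\log n)^{\omega(1)}$ under every seed if and only if $u/n=(\log n)^{\omega(1)}$.

### Explicit keys and Zamir's constant

Step 2 can be made explicit by returning to the choice of Green and Ruzsa, $f_q(r)=r^2$. This takes a little more counting and improves the constant.

**Proposition 3.** *With $a_d=d^2\bmod Q$, the conclusion of Theorem 2 holds with the hypothesis $k\le1.1^m$ replaced by $k^3\le 2^m/(2m+2)$.*

*Proof.* We need only check that $|Y|\le n$. Let $q_i$ be the $i$-th prime. For an odd prime $q$, the polynomial $r^2+jr=(r+j/2)^2-j^2/4$ takes $(q+1)/2$ values in $\mathbb Z_q$. By the Chinese remainder theorem, for fixed $j$ the numbers $a_d+jd$ lie in at most $\sigma Q$ classes modulo $Q$, where

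$$
\sigma=\prod_{i=2}^m\frac{q_i+1}{2q_i}\le\prod_{i=2}^m\frac{i+1}{2i}=\frac{m+1}{2^m}.
$$

Since $Q\le n$, each class has at most $2nk^2/Q$ elements in $[nk^2]$. Summing over $j$ gives $|Y|\le 2\sigma nk^3\le n$. ∎

The inequalities $m!\le Q\le q_m^m$ and Chebyshev's bound give $\log Q\sim m\log m$. The largest $m$ with $Q\le n$ is therefore $(1+o(1))\log n/\log\log n$. Taking the largest $k$ allowed by Proposition 3 yields an explicit key set, in a universe of size $n^{1+o(1)}$, with maximum load at least

$$
\exp\left(\left(\frac{\log2}{3}-o(1)\right)\frac{\log n}{\log\log n}\right)
$$

for every modulus and every seed. This is the bound that [9] states in expectation.
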